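\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Expected Routing Ratios\\ in the Half-$\Theta_6$-Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bose, De Carufel and Devillers determined the limiting expected routing ratios of three online
routing algorithms on the half-$\Theta_6$-graph of a dense Poisson point process. Averaged over the
direction of the target, these ratios are $1.16$, $1.34$ and $1.43$. Their proof treats the two kinds
of routing phase separately, one by the Berry--Esseen inequality and the other by a four-dimensional
integral. We derive the whole theorem from a single observation: in both kinds of phase, one endpoint
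of an edge can slide along a side of its empty triangle and the edge remains in use. All the constants
then come from one elementary integral in one variable. The error term is
$O((\log\lambda/\lambda)^{1/4})$ at intensity $\lambda$, uniformly in the direction of the target.
\end{abstract}

\section{Introduction}

In a geometric graph, the vertices are points of the plane and the length of an edge is the distance
between its endpoints. An online routing algorithm carries a message from a source $s$ to a target $t$
along the edges, seeing only the target, the current vertex and its neighbours, and possibly a few
stored coordinates. The length of the resulting route divided by $\|st\|$ is its \emph{routing ratio}.

The worst case is well understood for the half-$\Theta_6$-graph. Chew~\cite{Chew} proved that any two
vertices are joined by a path of length at most $2\|st\|$. Bose, Fagerberg, van Renssen and
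Verdonschot~\cite{BFRV} showed that the optimal online ratio is $2$ or $5/\sqrt3$, according to whether
$t$ lies in a positive or a negative cone of $s$.

Routes on random points are much shorter. Bose, De Carufel and Devillers~\cite{BDD} considered the
known algorithm for positive cones, and introduced two worst-case optimal algorithms for negative
cones. For each of the three, they computed the limit of the expected routing ratio on a Poisson point
process of increasing intensity. Their result is the subject of this note.

\subsection{Contribution}

We give a simpler proof of the main theorem of~\cite{BDD}, stated below as Theorem~\ref{t:main}.
The algorithms, their division into \emph{forward} and \emph{side} phases, and the plan of comparing a
route with a polygonal line of two segments all come from~\cite{BDD}, whose arXiv version we follow.
There, a forward phase is analyzed through eight moment integrals and the Berry--Esseen inequality,
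and a side phase through the two-point Slivnyak--Mecke formula and a change of variables in dimension
four. The integrals are evaluated by computer algebra.

We replace both analyses by one lemma (Lemma~\ref{l:slide}). It lets us average each edge over the
positions of one endpoint on a segment. After averaging, the length of an edge is a fixed multiple of
its progress, and the progress telescopes. We therefore never need the distribution of the size of an
edge, the number of edges, or independence between edges or between phases. The same lemma locates the
end of a forward phase.

No lemma of~\cite{BDD} is assumed. We use two standard results, both stated below: the Mecke formula,
and the description of the half-$\Theta_6$-graph as a triangulation.

\subsection{The Poisson Point Process}

Let $X$ be a Poisson point process of intensity $\lambda\ge2$ in the plane. A region of area $A$ misses
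$X$ with probability $e^{-\lambda A}$. The Mecke formula~\cite[Theorem~4.1]{LP} states that, for every
measurable $F\ge0$,
\begin{equation}\label{e:mecke}
\E\sum_{q\in X}F(q,X)=\lambda\,\E\int_{\mathbb{R}^2}F(q,X\cup\{q\})\dd q .
\end{equation}
Our vertex set is $P=X\cup\{s,t\}$, where $s$ and $t$ are fixed and $\|st\|=1$. A region is
\emph{empty} if it contains no point of $P$. The length of a path $\gamma$ is written $|\gamma|$.
All constants hidden by $O(\cdot)$ are absolute.

\subsection{The Half-$\Theta_6$-Graph}

The lines through a point $p$ at angles $0$, $\frac\pi3$ and $\frac{2\pi}3$ bound six open cones
$C_0^p,\dots,C_5^p$, numbered counterclockwise from the upward one. Even cones are \emph{positive} and
odd cones are \emph{negative}. If $q\in C_i^p$, the \emph{canonical triangle} $T_{pq}$ is the open
triangle cut from $C_i^p$ by the line through $q$ perpendicular to the bisector of the cone. Its side
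through $q$ is its \emph{base}. When $p,q\in P$, $i$ is even and $T_{pq}$ is empty, we call $q$ the
\emph{successor} of $p$ in $C_i^p$, and $(p,q)$ an \emph{arc} with \emph{head} $q$. The arcs are the
edges of the half-$\Theta_6$-graph, and a route may traverse them in either direction. The
$\Theta_6$-graph is the union of this graph and its analogue for odd cones, so in the $\Theta_6$-graph
positive routing applies to every pair of vertices.

We use oblique coordinates with origin $t$. The point with coordinates $(x,y)$ is
$x\,(\frac12,\frac{\sqrt3}2)+y\,(-\frac12,\frac{\sqrt3}2)$, and we put $z=-x-y$. Then
\[
C_0^p=\{x>x_p,\ y>y_p\},\qquad C_2^p=\{y>y_p,\ z>z_p\},\qquad C_4^p=\{z>z_p,\ x>x_p\}.
\]
A rotation by $\frac{2\pi}3$ permutes the three coordinates cyclically, and the reflection in the
vertical axis exchanges $x$ and $y$. An \emph{even triangle} is a set $\{x>x_0,\ y>y_0,\ z>z_0\}$. It is
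equilateral, with side $-(x_0+y_0+z_0)$. The half-$\Theta_6$-graph is a triangulation whose faces are
the triples of points lying one on each side of an empty even triangle~\cite{BGHI,Chew}.

By these symmetries, we may assume that $st$ makes an angle $\phi\in[\frac\pi3,\frac\pi2]$ with the
horizontal, and that $(x_s,y_s)=(-a,-b)$ in the positive case and $(x_s,y_s)=(a,b)$ in the negative
case, where
\begin{equation}\label{e:ab}
a=\tfrac1{\sqrt3}\sin\phi+\cos\phi\ \ge\ b=\tfrac1{\sqrt3}\sin\phi-\cos\phi\ \ge\ 0 .
\end{equation}
For $\phi=\frac\pi3$ the target is on a cone boundary, and we break the tie by increasing $\phi$
infinitesimally. Until the end of Section~\ref{s:wrap} we take $\phi>\frac\pi3$, so that almost surely
no two points of $P$ share a coordinate.

\subsection{Related Probabilistic Results}

Bonichon and Marckert~\cite{BM} analyzed the routing rule that always moves to the successor in the
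cone containing $t$. That rule uses odd cones as well as even ones, so it is not available in the
half-$\Theta_6$-graph. For six cones, however, their ratios of mean length to mean projection are
exactly the constants $\tau_1$ and $\tau_2$ below. The fact that the successor of a given point is
uniform on the base of its triangle is well known; Morin and Verdonschot~\cite{MV} use it to count
edges. Lemma~\ref{l:slide} extends this fact to the edges chosen by a routing phase. The use of the
Mecke formula to measure a path that follows a line goes back at least to work on Poisson--Delaunay
triangulations, such as~\cite{CD}.

\section{The Two Routing Building Blocks}\label{s:blocks}

This section and the next recall the algorithms and record the geometric facts that we need.

\subsection{Forward-Routing Phase}

A forward phase repeatedly moves to the successor in the cone of one fixed even index. Its \emph{axis}
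is the bisector of that cone at the starting vertex. Every step makes an angle of at most $\frac\pi6$
with the axis.

\subsection{Side-Routing Phase}

Let $\ell$ be the line $\{z=c\}$, and let $H=\{z\ge c\}$ be the closed half-plane below it. The
\emph{side path} of $\ell$ consists of the edges in $H$ of those faces that also have a vertex outside
$H$. A side phase walks along a piece of this path. For $p,q\in H$, put
\[
W(p,q)=\{x>\min(x_p,x_q),\ y>\min(y_p,y_q),\ z\ge c\},\qquad W(p)=W(p,p).
\]
Each of these is an even triangle together with its top side, which lies on $\ell$. The definitions,
and the next lemma, carry over by rotation to the lines $\{x=c\}$ and $\{y=c\}$.

\begin{lemma}\label{l:stair}
Almost surely, the side path of $\ell$ has the following properties.
\begin{enumerate}[(i)]
\item Its vertices are the points $p\in P\cap H$ for which $W(p)$ is empty. It visits them in order of
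increasing $x$, which is also the order of decreasing $y$.
\item Its arcs are the pairs $(p,q)$ in $P\cap H$ such that $q\in C_2^p\cup C_4^p$ and $W(p,q)$ is empty.
For such a pair, $W(p,q)$ is obtained from $T_{pq}$ by raising the horizontal side to $\ell$.
\item The piece between any two of its vertices $p$ and $q$ has length at most $2\|pq\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a face with $p,q\in H$ and third vertex outside $H$. The third vertex is the highest, so it
lies on the horizontal side of the empty triangle of the face. Naming $p$ the vertex on the left side,
we get
\begin{equation}\label{e:consec}
x_p<x_q,\qquad y_p>y_q,\qquad W(p,q)\text{ is empty}.
\end{equation}
Conversely, if $p,q\in P\cap H$ satisfy~\eqref{e:consec}, then raising the top side of $W(p,q)$ until it
meets a point of $P$ produces such a face.

Now $W(p)$ is empty exactly when $p$ is maximal in $P\cap H$ for the product order on $(x,y)$. Every
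point of $P\cap H$ is dominated by a maximal one, and almost surely the maximal points form a two-way
infinite sequence with $x$ increasing and $y$ decreasing. Condition~\eqref{e:consec} says precisely that
$p$ and $q$ are consecutive in this sequence, which proves (i).

The two inequalities in~\eqref{e:consec} hold if and only if $q\in C_4^p$ or $p\in C_2^q$. The
corresponding canonical triangle is $\{x>x_p,\ y>y_q,\ z>\min(z_p,z_q)\}$, which proves (ii). The same
inequalities show that $q-p$ is within an angle $\frac\pi3$ of the rightward direction, and (iii)
follows.
\end{proof}

We write $S_x$ and $S_y$ for the side paths of the lines $\{x=0\}$ and $\{y=0\}$. Both pass through $t$.

\subsection{Positive Routing}\label{s:positive}

Here $s$ lies in $C_3^t=\{x<0,\ y<0\}$. The \emph{first phase} is a forward phase with cone $C_0$. It
stops at the first vertex $u$ outside $C_3^t$. If $u\ne t$, the \emph{second phase} goes to $t$ along
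the side path of the boundary line that was just crossed.

To see that this is well defined, let $(p,u)$ be the last forward arc. Since $u$ was preferred to $t$,
we have $z_u>0$, so exactly one of $x_u$ and $y_u$ is positive. If $y_u>0$, then
$\{x>x_u,\ z>z_u,\ y\ge0\}$ is contained in the empty triangle $T_{pu}$, and $u\in S_y$ by
Lemma~\ref{l:stair}(i). In the same way, $u\in S_x$ if $x_u>0$. The monotonicity in
Lemma~\ref{l:stair}(i) keeps the route in the closure of $T_{st}$.

\section{Negative Routing Algorithms}\label{s:negative}

Now $s$ lies in $C_0^t$. A vertex $p\in C_0^t$ determines a \emph{green} and a \emph{red} triangle,
\[
G(p)=T_{tp}\cap C_4^p=\{x>x_p,\ y>0,\ z>z_p\},\qquad
R(p)=T_{tp}\cap C_2^p=\{x>0,\ y>y_p,\ z>z_p\},
\]
with sides $y_p$ and $x_p$ respectively. By Lemma~\ref{l:stair}(i), $G(p)$ is empty if and only if
$p\in S_y$, and $R(p)$ is empty if and only if $p\in S_x$.

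If one of the two triangles is empty, both algorithms take a step towards $t$ on the corresponding side
path. If both are empty, a fixed one of the two paths has priority. (We allow either choice, since
reflection exchanges them.) By Lemma~\ref{l:stair}(i), such a step leads to $t$ or into $T_{tp}$.

Let $u$ be the first vertex of the route on $S_x\cup S_y$. The \emph{second phase}, from $u$ to $t$,
stays on $S_x\cup S_y$ and changes from one path to the other at most once. The algorithms differ only
in the \emph{first phase}, from $s$ to $u$, during which both triangles are non-empty.

\subsection{Memoryless Routing}

This algorithm moves to the successor in the smaller of the two triangles. At $s$ this is the green one
(if $a=b$, we may assume so by symmetry). A step into $G(p)$ increases $x$ and decreases $y$, so the
green triangle remains the smaller. The first phase is therefore a forward phase with cone $C_4$.

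\subsection{Constant-Memory Routing}

This algorithm remembers $s$ and follows the side path of the line $\{x=a\}$, which passes through $s$,
in the direction of decreasing $y$. For a step from $p$ to $q$, the triangle
$\{x\ge a,\ y>y_q,\ z>z_p\}$ is empty. It cannot contain the non-empty triangle $G(p)$, so $y_q>0$ and
$q\in T_{tp}$.

\medskip
Both negative routes thus stay in the closure of $T_{ts}$, and for both of them
\begin{equation}\label{e:order}
0<y_u\le b\le a\le x_u .
\end{equation}

\section{Probabilistic Analysis}\label{s:prob}

We first prove the averaging lemma, and then apply it to each kind of phase. Put
\[
\tau_1=\frac{\sqrt3}2\int_{-1/\sqrt3}^{1/\sqrt3}\sqrt{1+r^2}\dd r=\frac{4+3\ln3}{4\sqrt3},\qquad
\tau_2=\frac{\tau_1}{\cos\frac\pi6}=\frac2{\sqrt3}\tau_1,\qquad
\eps=\sqrt{\frac{\log\lambda}{\lambda}} .
\]
Thus $\tau_1$ is the mean distance from the apex to the base in an equilateral triangle of height $1$.

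\subsection{Sliding an Endpoint}

All three routes lie in the closed disk $B$ of radius $2$ centred at $t$. Let $\delta$ be the supremum
of the sides of the empty even triangles whose closure meets $B$. In particular, every edge of a route
has length at most $\delta$.

\begin{lemma}\label{l:delta}
$\E\,\delta=O(\eps)$.
\end{lemma}

\begin{proof}
If $\delta>r$, some empty even triangle of side $r$ touches $B$. It contains a cell of a fixed square
grid of mesh $r/5$. Only $O(1+r^{-2})$ cells lie within distance $r$ of $B$, so
$\mathbb{P}[\delta>r]=O(1+r^{-2})\,e^{-\lambda r^2/25}$. Integrating over $r\ge10\eps$ gives
$\E\,\delta\le10\eps+O(1/\lambda)$.
\end{proof}

Let $\gamma$ be a path whose set of arcs $\mathcal A(P)$ is a measurable function of the vertex set. We
call $\gamma$ \emph{sliding} if, for fixed $P$ and $p\in P$, the condition
\[
(p,q)\in\mathcal A(P\cup\{q\})
\]
depends on the new point $q$ only through the triangle $T_{pq}$, up to a null set of positions of $q$.
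In other words, an arc stays on the path when its head slides along the base of its triangle. The rest
of the path is allowed to change. For a function $f$ of two points, let $\bar f(p,q)$ be the mean of
$f(p,\cdot)$ over the base of $T_{pq}$.

\begin{lemma}\label{l:slide}
Let $\gamma$ be a sliding path from $p_1$ to $p_2$, with $\E|\gamma|<\infty$ and with all edges of
length at most $\delta$.
\begin{enumerate}[(i)]
\item Let $f$ be measurable, with $f(p,\cdot)=O(\|pq\|)$ on the base of $T_{pq}$ for every arc $(p,q)$
of $\gamma$. Then
\[
\E\sum_{(p,q)\in\mathcal A(P)}f(p,q)=\E\sum_{(p,q)\in\mathcal A(P)}\bar f(p,q)+O(\eps).
\]
\item Fix a unit vector $n$ and an angle $\theta\in\{0,\frac\pi6\}$. Suppose that every step of
$\gamma$ has a positive component along $n$, and that the bisector of the cone of every arc makes the
angle $\theta$ with the line $\mathbb{R}n$. Then
\[
\E|\gamma|=\frac{\tau_1}{\cos\theta}\,\E\langle p_2-p_1,n\rangle+O(\eps).
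\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Both sums are integrable, and we may assume that $f\ge0$. At most four arcs of $\gamma$ have head
$s$ or $t$, and they contribute $O(\delta)$ to either sum. For the other arcs, \eqref{e:mecke} gives
\[
\E\sum_{(p,q)\in\mathcal A(P),\ q\in X}f(p,q)=\lambda\,\E\sum_{p\in P}\int_{Q_p}f(p,q)\dd q,
\qquad Q_p=\{q:(p,q)\in\mathcal A(P\cup\{q\})\}.
\]
Since $\gamma$ is sliding, $Q_p$ is a union of bases, and the bases in one cone are parallel segments.
By Fubini's theorem, the right-hand side is unchanged when $f$ is replaced by $\bar f$.

(ii) Let $h$ be the height of $T_{pq}$. For $f(p,q)=\|pq\|$, the sum of $f$ is $|\gamma|$, and
$\bar f=\tau_1h$. For $f(p,q)=|\langle q-p,n\rangle|$, the sum of $f$ is $\langle p_2-p_1,n\rangle$.
The scalar product has constant sign on the base, so $\bar f$ is the value at the midpoint, namely
$h\cos\theta$. Apply (i) to these two functions and compare.
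\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\begin{scope}
\fill[black!8] (0,0)--(4,0)--(2,-3.464)--cycle;
\fill[black!22] (0.6,-1.039)--(3.4,-1.039)--(2,-3.464)--cycle;
\draw (0,0)--(2,-3.464)--(4,0);
\draw (-0.4,0)--(4.4,0) node[right] {$\ell$};
\draw[line width=2pt] (3.4,-1.039)--(2,-3.464);
\draw[->,thick,shorten >=3pt] (0.6,-1.039)--(2.8,-2.078);
\fill (0.6,-1.039) circle (2.2pt) node[left] {$p$};
\fill (2.8,-2.078) circle (2.6pt) node[right] {$\ q$};
\node at (2,-0.5) {$W(p,q)$};
\node at (1.9,-2.3) {$T_{pq}$};
\end{scope}
\begin{scope}[shift={(7.2,-0.2)}]
\draw[black!45] (-1.7,-2.944)--(0,0)--(1.7,-2.944);
\draw[very thick] (-0.5,-2.944)--(-0.5,-0.866)--(0,0);
\fill (-0.5,-2.944) circle (2pt) node[below] {$s$};
\fill (-0.5,-0.866) circle (2pt) node[left] {$w$};
\fill (0,0) circle (2pt) node[above] {$t$};
\end{scope}
\begin{scope}[shift={(11.7,-3.144)}]
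\draw[black!45] (0,0)--(1.7,2.944)--(-1.7,2.944)--cycle;
\draw[very thick] (0.5,2.944)--(1.4,2.425)--(0,0);
\draw[very thick,dashed] (0.5,2.944)--(1.1,1.905);
\fill (0.5,2.944) circle (2pt) node[above] {$s$};
\fill (1.4,2.425) circle (2pt) node[right] {$w$};
\fill (1.1,1.905) circle (2pt) node[right] {$w$};
\fill (0,0) circle (2pt) node[below] {$t$};
\end{scope}
\end{tikzpicture}
\caption{Left: an arc of a side path. Sliding $q$ along the bold base does not change $W(p,q)$.
Middle: the limiting positive route. Right: the limiting memoryless (solid) and constant-memory
(dashed) routes.}
\label{f:fig}
\end{figure}

\subsection{Length of a Forward-Routing Phase}

\begin{lemma}\label{l:forward}
Let $\gamma$ be the first phase, from $s$ to $u$, of positive or memoryless routing. Let $n$ be the unit
vector of its axis, and let $d(\cdot)$ be the signed distance to the axis. Then
\[
\E|\gamma|=\tau_1\,\E\langle u-s,n\rangle+O(\eps)\qquad\text{and}\qquad \E\,d(u)^2=O(\eps).
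\]
\end{lemma}

\begin{proof}
Let $q$ lie in the cone of $p$ used by the phase. Positive routing uses the arc $(p,q)$ if and only if
it reaches $p$, $p\in C_3^t$, and $T_{pq}$ is empty. Memoryless routing uses it if and only if it
reaches $p$, $R(p)$ is non-empty, and $T_{pq}$ is empty and contained in $\{y>0\}$. In both cases the
first two conditions involve only points $r$ with $\langle r-p,n\rangle\le0$, and $q$ is not such a
point. The remaining conditions depend on $q$ only through $T_{pq}$. Hence $\gamma$ is sliding. Its
length is bounded, and Lemma~\ref{l:slide}(ii) with $\theta=0$ gives the first claim.

For the second, we make the usual variance computation for a martingale. Take
$f(p,q)=d(q)^2-d(p)^2$, whose sum is $d(u)^2$. As $q$ ranges over the base of a triangle of height $h$,
the difference $d(q)-d(p)$ is uniform on $[-h/\sqrt3,h/\sqrt3]$, so $\bar f=h^2/9$. Since
$\sum h^2\le\delta\sum h=\delta\,\langle u-s,n\rangle=O(\delta)$, Lemmas~\ref{l:delta}
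and~\ref{l:slide}(i) complete the proof.
\end{proof}

\subsection{Length of a Side-Routing Phase}

In the next lemma, the endpoints of the phase may depend on $X$ in any way.

\begin{lemma}\label{l:side}
Fix a line $\ell$ parallel to a cone boundary and two points $v_1,v_2\in\ell\cap B$. Let $\gamma$ be a
random path from $p_1$ to $p_2$ that is either a piece of the side path of $\ell$ or a single point.
Then
\[
\E|\gamma|=\tau_2\|v_1v_2\|+O\bigl(\E\|p_1v_1\|+\E\|p_2v_2\|+\eps\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that $\ell$ is horizontal and that $x_{v_1}\le x_{v_2}$. Let $q_i$ be the first vertex of
the side path with $x\ge x_{v_i}$. The triangle $W$ of the edge arriving at $q_i$ has both $q_i$ and
$v_i$ in its closure, so $\|q_iv_i\|\le\delta$.

Let $\gamma_0$ be the piece from $q_1$ to $q_2$. It consists of the arcs $(p,q)$ of the side path for
which the top left corner of $W(p,q)$ lies in $[v_1,v_2)$. By Lemma~\ref{l:stair}(ii), $W(p,q)$ is
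determined by $T_{pq}$ and does not contain $q$, so $\gamma_0$ is sliding (Figure~\ref{f:fig}, left).
Each of these triangles touches $B$, so the edges of $\gamma_0$ have length at most $\delta$. Moreover,
$|\gamma_0|\le2\|v_1v_2\|+4\delta$ by Lemma~\ref{l:stair}(iii). The bisectors of $C_2$ and $C_4$ both
make the angle $\frac\pi6$ with $\ell$, and Lemma~\ref{l:slide}(ii) yields
$\E|\gamma_0|=\tau_2\|v_1v_2\|+O(\eps)$.

Finally, Lemma~\ref{l:stair}(iii) shows that $|\gamma|$ and $|\gamma_0|$ differ by at most
$2\|p_1q_1\|+2\|p_2q_2\|$. This also holds when $\gamma$ is a single point, because
$|\gamma_0|\le2\|q_1q_2\|$.
\end{proof}

\section{Wrap Up}\label{s:wrap}

It remains to locate the vertex $u$ where the phases meet, and to add their lengths.

\begin{theorem}[Bose, De Carufel and Devillers~\cite{BDD}]\label{t:main}
Let $X$ be a Poisson point process of intensity $\lambda$, and let $st$ be a unit segment at angle
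$\phi\in[\frac\pi3,\frac\pi2]$ with the horizontal. As $\lambda\to\infty$, the expected routing ratios
of the three algorithms on the half-$\Theta_6$-graph of $X\cup\{s,t\}$ have the following limits, where
$\tau_1=\frac{4+3\ln3}{4\sqrt3}$.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
Algorithm & Limit at angle $\phi$ & Maximum over $\phi$ & Average over $\phi$\\
\hline
Positive & $\tau_1\bigl(\sin\phi+\frac1{\sqrt3}\cos\phi\bigr)$
 & $\frac2{\sqrt3}\tau_1\simeq1.2160$ & $\frac{2\sqrt3}\pi\tau_1\simeq1.1612$\\
Constant-memory & $\frac43\tau_1\sin\phi$
 & $\frac43\tau_1\simeq1.4041$ & $\frac4\pi\tau_1\simeq1.3408$\\
Memoryless & $\tau_1\bigl(\frac32\sin\phi-\frac{\sqrt3}6\cos\phi\bigr)$
 & $\frac32\tau_1\simeq1.5796$ & $\frac{6-\sqrt3}\pi\tau_1\simeq1.4306$\\
\hline
\end{tabular}
\end{center}
In each case the error is $O\bigl((\log\lambda/\lambda)^{1/4}\bigr)$, uniformly in $\phi$.
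\end{theorem}

\begin{proof}
\emph{First phase.} We show that $u$ is close to a fixed point $w$ of the line $\{y=0\}$
(Figure~\ref{f:fig}). In both negative algorithms, one of $G(u)$ and $R(u)$ is empty, so
$0<y_u\le\delta$ by~\eqref{e:order}.
\begin{itemize}
\item For positive routing, let $w=(b-a,0)$. This is the point where the axis $\{x-y=b-a\}$ leaves
$C_3^t$. The last forward edge leaves $C_3^t$, so $\max(x_u,y_u)=O(\delta)$ in absolute value. The map
$(x,y)\mapsto(\max(x,y),\,x-y)$ has a Lipschitz inverse, and hence $\|uw\|=O(\delta+|d(u)|)$.
\item For constant-memory routing, let $w=(a,0)$. As $u$ is on the side path of $\{x=a\}$, its triangle
$W(u)$, of side $x_u-a$, is empty. Hence $\|uw\|=O(\delta)$.
\item For memoryless routing, let $w=(a+\frac b2,0)$. The axis meets $\{y=0\}$ at a right angle at this
point, so $\|uw\|\le\delta+|d(u)|$.
\end{itemize}
Lemmas~\ref{l:delta} and~\ref{l:forward} and the Cauchy--Schwarz inequality give
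$\E\|uw\|=O(\sqrt\eps)$ in all cases. By Lemmas~\ref{l:forward} and~\ref{l:side}, the first phase has
expected length $\tau\|sw\|+O(\sqrt\eps)$, where $\tau=\tau_2$ for constant-memory routing and
$\tau=\tau_1$ otherwise.

\medskip\noindent
\emph{Second phase.} Let $u'$ be the first vertex at which this phase takes a step along $S_x$, or
$u'=t$ if it never does. We claim that $\|u't\|=O(\delta+\|uw\|)$. Suppose that $u'\ne t$.
\begin{itemize}
\item In positive routing, $u'=u$ and $x_u>0$. Hence $\|wt\|=-x_w<x_u-x_w=O(\|uw\|)$, and the claim
follows from the triangle inequality.
\item In negative routing, $R(u')$ is empty, so $0<x_{u'}\le\delta$. Also $0<y_{u'}\le\delta$, because
either $u'=u$ or $G(u')$ is empty.
\end{itemize}
After $u'$, the route consists of at most two pieces of side paths, with endpoints within distance
$O(\|u't\|)$ of $t$. By Lemma~\ref{l:stair}(iii) and the claim, their expected length is
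$O(\sqrt\eps)$. The part from $u$ to $u'$ is a piece of $S_y$ or a single point. By Lemma~\ref{l:side},
with $v_1=w$ and $v_2=t$, its expected length is $\tau_2\|wt\|+O(\sqrt\eps)$.

\medskip\noindent
\emph{Total.} The expected length of the route is therefore $\tau\|sw\|+\tau_2\|wt\|+O(\sqrt\eps)$,
and the main term is
\begin{align*}
\text{positive:}&& \tau_1\sqrt3\,b+\tau_2(a-b)&=\tfrac{\tau_1}{\sqrt3}\,(2a+b),\\
\text{constant-memory:}&& \tau_2\,b+\tau_2\,a&=\tfrac{\tau_1}{\sqrt3}\,(2a+2b),\\
\text{memoryless:}&& \tau_1\tfrac{\sqrt3}2\,b+\tau_2\bigl(a+\tfrac b2\bigr)
  &=\tfrac{\tau_1}{\sqrt3}\,\bigl(2a+\tfrac52b\bigr).
\end{align*}
Substituting~\eqref{e:ab} gives the three limits. The error bound is uniform in $\phi>\frac\pi3$. It
extends to $\phi=\frac\pi3$ by bounded convergence, since the routes have bounded length and their
vertex sequences almost surely stabilize as $\phi$ decreases to $\frac\pi3$.

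By uniformity, the limit in $\lambda$ commutes with maximizing and averaging over $\phi$. The first
function equals $\frac2{\sqrt3}\tau_1\sin(\phi+\frac\pi6)$ and is largest at $\phi=\frac\pi3$. The other
two are increasing and are largest at $\phi=\frac\pi2$. The last column follows because $\sin\phi$ and
$\cos\phi$ have means $\frac3\pi$ and $\frac{6-3\sqrt3}\pi$ on $[\frac\pi3,\frac\pi2]$.
\end{proof}

\begin{remark}
It is observed in~\cite{BDD}, after computing both, that side routing has the same ratio as
$\Theta_6$-routing near a cone boundary, although consecutive edges of a side path need not be
independent. Lemma~\ref{l:slide}(ii) shows why this dependence plays no role: for a sliding path, the
ratio is determined by the angle $\theta$ alone.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BGHI}
N.~Bonichon, C.~Gavoille, N.~Hanusse and D.~Ilcinkas.
Connections between theta-graphs, Delaunay triangulations, and orthogonal surfaces.
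In \emph{Graph-Theoretic Concepts in Computer Science (WG 2010)}, pages 266--278. Springer, 2010.

\bibitem{BM}
N.~Bonichon and J.-F.~Marckert.
Asymptotics of geometrical navigation on a random set of points in the plane.
\emph{Advances in Applied Probability}, 43(4):899--942, 2011. arXiv:1009.4679.

\bibitem{BDD}
P.~Bose, J.-L.~De~Carufel and O.~Devillers.
Expected complexity of routing in $\Theta_6$ and half-$\Theta_6$ graphs.
\emph{Journal of Computational Geometry}, 11(1):212--234, 2020. arXiv:1910.14289.

\bibitem{BFRV}
P.~Bose, R.~Fagerberg, A.~van~Renssen and S.~Verdonschot.
Optimal local routing on Delaunay triangulations defined by empty equilateral triangles.
\emph{SIAM Journal on Computing}, 44(6):1626--1649, 2015.

\bibitem{CD}
N.~Chenavier and O.~Devillers.
Stretch factor of long paths in a planar Poisson--Delaunay triangulation.
arXiv:1607.05770, 2016.

\bibitem{Chew}
L.~P.~Chew.
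There are planar graphs almost as good as the complete graph.
\emph{Journal of Computer and System Sciences}, 39(2):205--219, 1989.

\bibitem{LP}
G.~Last and M.~Penrose.
\emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{MV}
P.~Morin and S.~Verdonschot.
On the average number of edges in theta graphs.
arXiv:1304.3402, 2013.

\end{thebibliography}
\end{document}
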